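\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[One Ornstein--Uhlenbeck operator and generalized Ricci flow]{The Ornstein--Uhlenbeck operator, affine holonomy and generalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

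\begin{abstract}
Generalized Ricci flow is characterized by functional inequalities for a two-parameter family of operators on path space, imposed at every base point. We show that the Poincar\'e inequality for one operator at one base point is enough, given a scalar inequality at that point. Without this normalization, and in the absence of flat factors, we show that the sharp log-Sobolev inequality for the same operator at all base points forces the flow equation up to a parallel tensor. On irreducible manifolds this yields characterizations of Ricci flow up to scaling, of Einstein metrics with nonnegative constant, and of closed shrinking solitons. The sharp Poincar\'e inequality has no such rigidity.
\end{abstract}

\maketitle

\section{Introduction}

Functional inequalities on path space detect two-sided bounds on Ricci curvature. This was discovered by Naber \cite{Naber}, and led to the characterization of Ricci flow by Haslhofer--Naber \cite{HN} (see also \cite{CT,Kennedy,WW}). Kopfer--Streets \cite{KS} extended the theory to \emph{generalized Ricci flow}. In this paper we ask how much of the flow equation is seen by the classical Ornstein--Uhlenbeck operator alone.

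Let $(g_t,b_t)_{t\in[0,T]}$ be a family of metrics and two-forms on a connected manifold $M^n$, and let $H=H_0+db$ with $dH_0=0$. All families are smooth and complete with bounded geometry, so that the curvature, $H$, $\partial_tg$, $\partial_tb$ and their derivatives are bounded. With $D$ the Levi-Civita connection, set
\[
\N=D+\tfrac12g^{-1}H,\qquad \Rc^\N=\Rc-\tfrac14H^2-\tfrac12d_g^*H,\qquad \RR=\Rc^\N+\tfrac12\partial_t(g-b).
\]
Generalized Ricci flow is the equation $\RR=0$. Each base point $(x,t)$ with $t>0$ carries a Brownian motion of duration $t$, running backwards in time. A cylinder function $F$ has parallel gradients $\N_\sigma^\perp F$ and an induced martingale $F_\tau$ (see \S\ref{s:conv}). By \cite[Theorem 1.2]{KS}, $\RR=0$ if and only if
\begin{equation}\label{window}
\E[(F_{\tau_2}-F_{\tau_1})^2]\le2\,\E\int_{\tau_1}^{\tau_2}|\N_\sigma^\perp F|^2\,d\sigma
\end{equation}
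for all $F$, all base points and all $\tau_1\le\tau_2$, and likewise for the corresponding log-Sobolev inequalities. As in \cite{HN}, the equation is recovered point by point, by shrinking the interval $[\tau_1,\tau_2]$ while $F$ still depends on later times.

The classical Ornstein--Uhlenbeck operator corresponds to the whole interval. Its Dirichlet form is $\EE(F)=\E\int_0^t|\N_\sigma^\perp F|^2d\sigma$, and the two inequalities read
\begin{align}
\Var(F)&\le2\,\EE(F),\tag{P}\label{P}\\
\Ent(F^2):=\E[F^2\log F^2]-\E[F^2]\log\E[F^2]&\le4\,\EE(F).\tag{LS}\label{LS}
\end{align}
These are the constants of flat Wiener space \cite{Gross}. Along a closed Ricci flow, Koirala \cite{Koirala} has recently strengthened \eqref{LS} to a Bobkov inequality. Under pinched curvature, Fang--Wu \cite{FW} and Cheng--Thalmaier \cite{CT} estimated the optimal constants and their short-time behavior, but these estimates do not determine when \eqref{P} or \eqref{LS} holds. Our first result recovers the equation on all of spacetime from one base point.

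\begin{thm}\label{t:point}
Let $(M,g_t,b_t)_{t\in[0,T]}$ be an evolving family and fix one point $x\in M$. The following are equivalent:
\begin{enumerate}
\item The generalized Ricci flow equation holds on $M\times[0,T]$.
\item Inequality \eqref{LS} holds at $(x,T)$, and $\tr_g\RR(x,T)\le0$.
\item Inequality \eqref{P} holds at $(x,T)$, and $\tr_g\RR(x,T)\le0$.
\item Inequality \eqref{window} holds at $(x,T)$ for $(\tau_1,\tau_2)=(0,\rho_i)$, along some sequence $\rho_i\downarrow0$.
\end{enumerate}
\end{thm}

The scalar condition says that $\partial_t\,dV\le(-R+\frac14|H|^2)\,dV$ at the single point $(x,T)$. One would like to omit it. This is not literally possible, since a static round sphere satisfies \eqref{LS}. For the log-Sobolev inequality, however, parallel terms like the Ricci tensor of the sphere are the only obstruction, apart from flat factors.

To state this, say that $(M,g,H)$ \emph{splits a line} if its universal cover has the form $(M',g',H')\times(\R,dz^2,0)$. This never happens if $M$ is closed with finite fundamental group. Say that it is \emph{irreducible} if $n\ge2$ and the restricted holonomy of $\N$ is irreducible. In that case it does not split a line, and its parallel symmetric two-tensors are the constant multiples of $g$. For $\delta\le t$, let $C(x,t,\delta)$ be the best constant in $\Ent(F^2)\le C\,\EE(F)$ for paths of duration $\delta$ based at $(x,t)$.

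\begin{thm}\label{t:LS}
For an evolving family in which no time slice splits a line, the following are equivalent:
\begin{enumerate}
\item For each $t$ there is a symmetric, nonnegative, $\N$-parallel tensor $A_t$ with
\[
\partial_t(g-b)=-2\Rc^\N+2A_t.
\]
\item At every base point, $C(x,t,\delta)\le4+O(\delta^2)$ as $\delta\to0$.
\item At every base point, $\liminf_{\delta\to0}\,(C(x,t,\delta)-4)/\delta\le0$.
\end{enumerate}
In particular, if \eqref{LS} holds at every base point, then (1) holds. Moreover:
\begin{enumerate}
\item[(a)] If (1) holds and $\N_tA+A^2\ge0$, then \eqref{LS} holds at every base point.
\item[(b)] If \eqref{LS} holds at one base point $(x,t)$, then $\RR=A-\N\N\phi$ on $M\times\{t\}$, for a function $\phi$ and a tensor $A$ as in (1).
\end{enumerate}
\end{thm}

Slices which split a line are covered by Propositions \ref{p:curve} and \ref{p:rigid}(2). There \eqref{LS} at every base point forces $\RR$ to be parallel up to the Hessian of a function on the flat factor.

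These results appear to be new even when $H=0$ and $b=0$. In that case, a \emph{rescaling} of $g_t$ is a family $\hat g_{\hat t}=c(t)g_t$, with $c$ smooth and positive and $d\hat t=c(t)\,dt$.

\begin{cor}\label{c:RF}
Let $g_t$ be a family of irreducible metrics, with $H=0$ and $b=0$. Then $g_t$ is a rescaling of a Ricci flow if and only if some rescaling of $g_t$ satisfies \eqref{LS} at every base point.
\end{cor}

For static data we determine exactly when \eqref{LS} holds at all points, with no assumption on the holonomy. Allowing an additive error leads to solitons.

\begin{thm}\label{t:static}
Let $(M,g,H)$ be static, and consider paths of a fixed duration $T>0$.
\begin{enumerate}
\item Inequality \eqref{LS} holds at every $x\in M$ if and only if $\Rc^\N$ is symmetric, nonnegative and $\N$-parallel.
\item Suppose $M$ is closed and irreducible, and fix $x\in M$. There is $\beta\ge0$ such that
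\[
\Ent(F^2)\le4\,\EE(F)+\beta\,\E[F^2]
\]
holds at $x$ if and only if either $\Rc^\N=0$, or $\Rc^\N+\N\N\phi=\lambda g$ for a function $\phi$ and a constant $\lambda>0$.
\item If $\Rc^\N$ is symmetric and nonnegative, and $\Delta\Rc^\N\le(\Rc^\N)^2$, then \eqref{P} holds at every $x\in M$.
\end{enumerate}
\end{thm}

Thus \eqref{P} holds for every metric $C^4$-close to a closed positive Einstein metric, and Theorem \ref{t:LS} has no analogue for \eqref{P}. For example, solitons on $S^2$ are round \cite{Hamilton}, so a nearly round metric on $S^2$ which is not round satisfies \eqref{P} at every point and \eqref{LS} at none. Two finer questions are left open: whether the differential inequality in Theorem \ref{t:LS}(a) is necessary, and what the hypothesis of (b) implies about earlier time slices.

The proofs use stochastic integrals of vector fields as test functions. For Theorem \ref{t:point}, these nearly saturate \eqref{P}, and the first variation of the inequality around them sees $\RR$ along the entire path. For Theorem \ref{t:LS}, their exponentials force Brownian motion to follow an arbitrary curve in a very short time. The deficit in \eqref{LS} then converges to a line integral of $\RR$, which we study through the affine holonomy of $\N$.

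\section{Gradient formulas on path space}

\subsection{Conventions}\label{s:conv}

We use the spacetime connection of \cite[\S3.1]{KS},
\[
\N_tY=\partial_tY+\tfrac12\partial_t(g+b)(Y,\cdot)^\sharp,
\]
and write $\Delta=\tr_g\N\N$ and $\N^-=D-\frac12g^{-1}H$. Two-tensors act as endomorphisms by $\IP{\RR v,w}=\RR(v,w)$. The computation in \cite[Proposition 3.3]{KS} gives, for any function $u$ on spacetime,
\begin{equation}\label{bochner}
(\Delta-\N_t)\N u=\N(\Delta-\partial_t)u+\RR\N u.
\end{equation}

After restricting and translating the time interval, we may take the base point to be $(x,T)$ and the duration to be $T$. Let $\tau=T-t$, and let $W$ be Brownian motion on $\R^n$, with $dW^i\,dW^j=2\delta_{ij}\,d\tau$ and filtration $\Sigma_\tau$. As in \cite[\S4.1]{KS}, horizontal Brownian motion on the orthonormal frame bundle solves
\[
dU_\tau=\partial_\tau^*\,d\tau+E_i(U_\tau)\circ dW^i_\tau,
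\]
where $*$ denotes horizontal lift and $E_i(u)=(ue_i)^*$. Its projection $X_\tau$ to $M$ starts at $x$ and determines $U$ and $W$. For a tensor field $S$ we write $S_\tau$ for its value at $(X_\tau,T-\tau)$ in the frame $U_\tau$. It\^o's formula reads
\begin{equation}\label{ito}
dS_\tau=(\N_iS)_\tau\,dW_\tau^i+((\Delta-\N_t)S)_\tau\,d\tau.
\end{equation}

A cylinder function is $F=f(X_{\tau_1},\dots,X_{\tau_k})$ with $f\in C_0^\infty(M^k)$. We set
\[
F_\tau=\E[F\,|\,\Sigma_\tau],\qquad \N_\sigma^\perp F=\sum_{\tau_j\ge\sigma}U_{\tau_j}^{-1}\N^{(j)}f\in\R^n.
\]
The gradient is closable \cite[\S4.3]{KS}, and $\DD$ denotes the domain of its closure. By cutoffs and Riemann sums, $\DD$ contains the constants and the integrals $\int V(\tau,X_\tau)\,d\tau$ with $V$ smooth and compactly supported. The product rule holds for bounded elements of $\DD$, and the chain rule holds for $C^1$ Lipschitz functions. All inequalities in the introduction pass from cylinder functions to $\DD$, using Fatou's lemma for the entropy.

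\subsection{The Bochner formula and integration by parts}

Every $F\in\DD$ can be written as $F=\E F+\int_0^T\IP{a_\tau,dW_\tau}$ with $a=a^F$ adapted. We need the following integrated form of the Bochner formula of \cite[\S4.5]{KS}.

\begin{lemma}\label{l:bochner}
For $F\in\DD$ and almost every $\sigma$,
\begin{equation}\label{cond}
\E[\N_\sigma^\perp F\,|\,\Sigma_\sigma]=a_\sigma+\E\Big[\int_\sigma^T\RR_\tau a_\tau\,d\tau\,\Big|\,\Sigma_\sigma\Big].
\end{equation}
If $F$ is a cylinder function, then $a$ is bounded.
\end{lemma}

\begin{proof}
By density we may assume $F$ is a cylinder function. For $\tau_l<\tau<\tau_{l+1}$ we have $F_\tau=f_\tau(X_{\tau_1},\dots,X_{\tau_l},X_\tau)$, where $f_\tau$ has bounded derivatives and solves $(\partial_\tau+\Delta)f_\tau=0$ in the last variable. Thus $a_\tau=U_\tau^{-1}\N^{(l+1)}f_\tau$. For $\sigma\notin\{\tau_j\}$ the process
\[
a_\tau+\sum_{\sigma\le\tau_j<\tau}U_{\tau_j}^{-1}\N^{(j)}f_\tau,\qquad\tau\ge\sigma,
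\]
extends continuously across each $\tau_j$, starts at $a_\sigma$ and ends at $\N_\sigma^\perp F$. Between the $\tau_j$, the terms in the sum have no drift, while $a_\tau$ has drift $\RR_\tau a_\tau$ by \eqref{bochner} and \eqref{ito}.
\end{proof}

Consequently, if $\dot h$ is bounded and adapted and $h_\tau=\int_0^\tau\dot h$, then
\begin{equation}\label{ibp}
\E\int_0^T\IP{\N_\tau^\perp F,\dot h_\tau}\,d\tau=\E\int_0^T\big(\IP{a_\tau,\dot h_\tau}+\IP{\RR_\tau a_\tau,h_\tau}\big)\,d\tau.
\end{equation}

\subsection{Stochastic integrals of vector fields}

Let $Z(\tau,\cdot)$, $\tau\in[0,\delta]$, be a smooth family of vector fields supported in a fixed compact set. For $\sigma,\tau\le\delta$ define
\[
z_\tau=U_\tau^{-1}Z(\tau,X_\tau),\qquad \IP{K_\tau w,v}=\IP{\N^-_{U_\tau v}Z,U_\tau w},\qquad m_\sigma=\int_\sigma^\delta\RR_\tau z_\tau\,d\tau.
\]

\begin{prop}\label{p:grad}
The integral $N=\int_0^\delta\IP{z_\tau,dW_\tau}$ is a limit in $\DD$ of cylinder functions depending only on times in $[0,\delta]$, and
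\[
\N_\sigma^\perp N=z_\sigma+m_\sigma+\int_\sigma^\delta K_\tau\,dW_\tau\qquad(\sigma\le\delta).
\]
\end{prop}

This is a relative of the formula for the derivative of the It\^o map \cite{Driver,FM}, and is proved in the appendix (\S\ref{s:app}). Integrals with deterministic $z$ were used as test functions in \cite[\S4]{FW}. The advantage of taking $z$ from a vector field is that the full curvature tensor does not appear.

\section{The Poincar\'e inequality at a single point}

\subsection{A propagation estimate}

For $0<\rho\le T$ consider the quadratic form
\[
q_\rho(F)=\E\int_0^\rho\big(|\N_\sigma^\perp F|^2-|a^F_\sigma|^2\big)\,d\sigma
\]
on $\DD$. By It\^o's isometry, \eqref{window} for the interval $(0,\rho)$ says that $q_\rho\ge0$, and \eqref{P} says that $q_T\ge0$. Recall that $\RR_0$ is the value of $\RR$ at the base point.

\begin{prop}\label{p:prop}
Suppose $q_\rho\ge0$. Then for all $v\in\R^n$ and $G\in\DD$ we have $\IP{\RR_0v,v}\ge0$ and
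\begin{equation}\label{CS}
\Big(\E\int_0^T\IP{\RR_\tau a^G_\tau,v}\,d\tau\Big)^2\le\IP{\RR_0v,v}\,q_\rho(G).
\end{equation}
\end{prop}

\begin{proof}
Choose a compactly supported vector field $Z$, independent of $\tau$, with $Z=U_0v$ and $\N^-Z=0$ at $(x,T)$. Let $N$ be as in Proposition \ref{p:grad} with $\delta<\rho$. As $\tau\to0$ we have $z_\tau\to v$, $\RR_\tau\to\RR_0$ and $K_\tau\to0$, boundedly and almost surely. Hence $e_\sigma:=m_\sigma+\int_\sigma^\delta K\,dW$ satisfies $\E\int_0^\delta|e_\sigma|^2d\sigma=o(\delta^2)$ as $\delta\to0$. Since $z$ is adapted,
\[
q_\rho(N)=\E\int_0^\delta\big(2\IP{z_\sigma,m_\sigma}+|e_\sigma|^2\big)\,d\sigma=\delta^2\IP{\RR_0v,v}+o(\delta^2).
\]
This gives the first claim. By \eqref{cond}, the associated bilinear form satisfies
\begin{align*}
q_\rho(N,G)&=\E\int_0^\delta\IP{z_\sigma,\N_\sigma^\perp G-a_\sigma^G}\,d\sigma+\E\int_0^\delta\IP{e_\sigma,\N_\sigma^\perp G}\,d\sigma\\
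&=\E\int_0^\delta\!\!\int_\sigma^T\IP{z_\sigma,\RR_\tau a^G_\tau}\,d\tau\,d\sigma+o(\delta)
=\delta\,\E\int_0^T\IP{\RR_\tau a_\tau^G,v}\,d\tau+o(\delta).
\end{align*}
Now divide the inequality $q_\rho(N,G)^2\le q_\rho(N)\,q_\rho(G)$ by $\delta^2$ and let $\delta\to0$.
\end{proof}

The expansion of $q_\rho(N)$ holds for every family, and $\Var(N)=2\delta|v|^2+o(\delta)$. So the constant in \eqref{P}, and hence the one in \eqref{LS}, can never be lowered.

\subsection{Proof of Theorem \ref{t:point}}

\begin{proof}
(1) $\Rightarrow$ (2), (4): This is part of \cite[Theorem 1.2]{KS}.

(2) $\Rightarrow$ (3): Apply \eqref{LS} to $1+\eps F$ and expand to second order in $\eps$.

(3) $\Rightarrow$ (1): By Proposition \ref{p:prop} with $\rho=T$, the quadratic form $\IP{\RR_0v,v}$ is nonnegative. Its trace is nonpositive, so it vanishes. Thus the left side of \eqref{CS} vanishes for all $v$ and $G$. By It\^o's isometry, $\int_0^T\IP{\RR_\tau^\dagger v,dW_\tau}$ is then orthogonal to $\DD$, where $\dagger$ denotes the transpose. As $\DD$ is dense in $L^2$, this integral is zero for every $v$, and so $\E\int_0^T|\RR_\tau|^2d\tau=0$. The law of $X_\tau$ has a positive density on $M$ for $\tau>0$. Therefore $\RR=0$ on $M\times[0,T]$.

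(4) $\Rightarrow$ (1): For fixed $G$ we have $q_{\rho_i}(G)\to0$. So the left side of \eqref{CS} again vanishes, and we conclude as before.
\end{proof}

\section{Affine parallel transport and the log-Sobolev inequality}

In this section all geometric objects belong to the time slice $(M,g,H)$ containing the base point, and curves are piecewise smooth. A vector field $\xi$ along $c\colon[0,1]\to M$, viewed as a curve in $TM$, is \emph{admissible} if $\N_{\dot c}\xi=\dot c$. For such $\xi$ put
\[
J(\xi)=\int_0^1\RR(\dot c,\xi)\,ds.
\]
Concatenations and reversals of admissible curves are admissible. The functional $J$ is additive under concatenation and changes sign under reversal. We write $I(c)=J(\xi)$ for the admissible $\xi$ along $c$ with $\xi(0)=0$.

\subsection{Concentration along a curve}

\begin{prop}\label{p:curve}
Let $\beta\ge0$, $\delta_i\downarrow0$ and $0\le\eps_i=o(\delta_i)$. Suppose that
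\[
\Ent(F^2)\le4(1+\eps_i)\,\EE(F)+\beta\,\E[F^2]
\]
for paths of duration $\delta_i$ based at $(x,T)$. Then $I(c)\ge-2\beta$ for every curve $c$ starting at $x$.
\end{prop}

\begin{proof}
After reparametrizing, $c$ is smooth. Extend $\dot c(s)$ by $\N^-$-parallel transport along short geodesics from $c(s)$, and cut off. This gives a smooth, compactly supported family of vector fields $Y_s$ with
\[
Y_s=\dot c(s),\qquad\N^-Y_s=0\qquad\text{at }(c(s),T).
\]
For $\delta=\delta_i$, apply Proposition \ref{p:grad} to $Z(\tau,\cdot)=Y_{\tau/\delta}/(2\delta)$, and set $\Lambda=N-\int_0^\delta|z_\tau|^2d\tau$. By Girsanov's theorem $e^\Lambda$ is the density of a probability measure $\Q$, under which $B=W-2\int z\,d\tau$ is a Brownian motion. Since $\N^-$ is metric, the parallel gradient of $\int_0^\delta|z_\tau|^2d\tau$ is $2\int_\sigma^\delta K_\tau z_\tau\,d\tau$. Therefore
\[
\N_\sigma^\perp\Lambda=z_\sigma+m_\sigma+\int_\sigma^\delta K_\tau\,dB_\tau.
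\]
This is square integrable under $\Q$, so truncating $\Lambda$ shows that $F=e^{\Lambda/2}$ lies in the domain $\DD$ for duration $\delta$. We have $\E[F^2]=1$ and
\[
\Ent(F^2)=\E^\Q\int_0^\delta|z_\tau|^2d\tau=O(\delta^{-1}),\qquad4\,\EE(F)=\Ent(F^2)+\Theta_\delta,
\]
where
\[
\Theta_\delta=\E^\Q\int_0^\delta\Big(2\IP{z_\sigma,m_\sigma}+\Big|m_\sigma+\int_\sigma^\delta K\,dB\Big|^2\Big)d\sigma.
\]
The hypothesis gives $(1+\eps_i)\Theta_{\delta_i}\ge-\beta-O(\eps_i/\delta_i)$. It remains to show that $\Theta_\delta\to\frac12I(c)$.

Under $\Q$, the process $V_s=U_{\delta s}$, $s\in[0,1]$, solves
\[
dV_s=Y_s^*(V_s)\,ds+\delta\,\partial_\tau^*\,ds+\sqrt\delta\,E_i(V_s)\circ d\hat B^i_s,
\]
where $\hat B_s=\delta^{-1/2}B_{\delta s}$ is a Brownian motion. For $\delta=0$ the solution is the $\N$-parallel frame $u_s$ along $c$. By Gronwall's inequality, applied up to the exit time from a compact neighborhood of this curve, $V\to u$ uniformly in probability.

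Since $m$ is bounded independently of $\delta$, we have $\int_0^\delta|m_\sigma|^2d\sigma=O(\delta)$. By bounded convergence,
\[
\E^\Q\int_0^\delta\Big|\int_\sigma^\delta K\,dB\Big|^2d\sigma=2\,\E^\Q\int_0^\delta\tau|K_\tau|^2d\tau=\frac12\,\E^\Q\int_0^1s\,|\N^-Y_s|^2(X_{\delta s},T-\delta s)\,ds\longrightarrow0.
\]
Likewise,
\[
2\,\E^\Q\int_0^\delta\IP{z_\sigma,m_\sigma}\,d\sigma=\frac12\,\E^\Q\int_0^1\!\!\int_0^s\IP{\RR_{\delta s}V_s^{-1}Y_s,V_r^{-1}Y_r}\,dr\,ds\longrightarrow\frac12\int_0^1\RR(\dot c,\xi)\,ds,
\]
where $\xi(s)=u_s\int_0^su_r^{-1}\dot c(r)\,dr$. This $\xi$ is admissible and $\xi(0)=0$, so the limit is $\frac12I(c)$.
\end{proof}

\subsection{A splitting result}

For a curve $c$, the map $\TT_c\colon\xi(0)\mapsto\xi(1)$ on admissible fields is an affine isometry, whose linear part is $\N$-parallel transport $P_c$. The maps $\TT_c$ for null-homotopic loops at $x$ form the restricted holonomy group $\mathcal A_x$ of a connection. Hence $\mathcal A_x$ is a connected Lie group of isometries of $T_xM$ \cite[Theorem II.4.2]{KN}.

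We extend to Bismut connections a classical property of Riemannian affine holonomy \cite[\S IV.7]{KN}. The first step is known (cf. \cite{DiScala}), and we include a proof.

\begin{lemma}\label{l:trans}
A connected Lie group $\mathcal A$ of isometries of $\R^n$ with no proper invariant affine subspace is transitive.
\end{lemma}

\begin{proof}
We use induction on $n$. View the Lie algebra $\mathfrak a$ as a space of Killing fields, and let $V$ be the subspace of constant fields. It is invariant under the linear parts of $\mathcal A$. If $V\neq0$, the induced action on $\R^n/V$ is transitive by induction, and the claim follows since $\mathcal A$ contains the translations by $V$.

If $V=0$, then $\mathfrak a$ embeds in $\mathfrak{so}(n)$, so it is the sum of its center and a compact semisimple algebra. For central $Y$, the minimum set of $|Y|^2$ is a nonempty invariant affine subspace, hence all of $\R^n$. So $Y$ is constant, and $Y=0$. Thus $\mathcal A$ is compact by Weyl's theorem and has a fixed point, which forces $n=0$.
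\end{proof}

\begin{prop}\label{p:split}
If $(M,g,H)$ does not split a line, then $\mathcal A_x$ is transitive on $T_xM$.
\end{prop}

\begin{proof}
We may assume $M$ is simply connected. Suppose $\mathcal A_x$ is not transitive. Transporting the invariant subspace given by Lemma \ref{l:trans}, we obtain a smooth field of proper affine subspaces $Y+V\subset TM$ preserved by all $\TT_c$. Here $V$ is a $\N$-parallel distribution and $Y$ is a section of $V^\perp\neq0$. Let $\Pi$ be the projection to $V^\perp$. Applying $\Pi$ to admissible curves in $Y+V$ gives $\N_vY=\Pi v$.

It follows that $Y$ is the gradient of $\frac12|Y|^2$, so $DY$ is symmetric. The symmetric and skew parts of $\N Y=\Pi$ then give $DY=\Pi$ and $\iota_YH=0$. In particular $\N_Y=D_Y$, and $L_YH=0$ because $dH=0$. Decompose $H=\sum_jH_j$, where $H_j$ has $j$ arguments in $V^\perp$ and $3-j$ in $V$. This decomposition is $\N$-parallel, so $L_YH=0$ reads $\N_YH_j=-jH_j$.

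Along an integral curve $\gamma(s)$ of $-Y$, the norm $|Y|$ is therefore proportional to $e^{-s}$, and $|H_j|$ is proportional to $e^{js}$. So $\gamma$ has finite length for $s\ge0$, and by completeness it exists for all $s\ge0$ and stays in a compact set. Hence $H_j=0$ for $j\ge1$.

Consequently $V^\perp$ is $D$-parallel, and de Rham's theorem gives $M=M_1\times M'$ with $TM_1=V^\perp$. The form $H$ is closed and annihilates $TM_1$, so it is pulled back from $M'$. On $M_1$ the flow of $-Y$ acts by homotheties of ratio $e^{-s}$. The norm of the curvature of $M_1$ along $\gamma$ is thus proportional to $e^{2s}$, and must vanish. So $M_1$ is Euclidean and $M$ splits a line.
\end{proof}

\subsection{Potentials on the tangent bundle}

Call $\Phi\colon TM\to\R$ a \emph{potential} if $J(\xi)=\Phi(\xi(1))-\Phi(\xi(0))$ for all admissible $\xi$. For fixed $c$, the number $J(\xi)$ is an affine function of $\xi(0)$. So the fiberwise Hessian $\Phi''$ of a smooth potential is preserved by every $\TT_c$.

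\begin{lemma}\label{l:quad}
If the Hessian of a smooth function $u$ on Euclidean space is invariant under a transitive group of isometries, then it is constant.
\end{lemma}

\begin{proof}
The trace and the norm of the Hessian are constant. So its entries are bounded harmonic functions, and Liouville's theorem applies.
\end{proof}

\begin{prop}\label{p:rigid}
The following hold.
\begin{enumerate}
\item Suppose $(M,g,H)$ does not split a line, and $I$ is bounded below on the curves starting at one point $x$. Then $\RR=A-\N\N\phi$, where $A$ is symmetric, nonnegative and $\N$-parallel, and $d\phi$ vanishes on $\ker A$.
\item Suppose $I(c)\ge0$ for all curves $c$. Then $\RR$ is symmetric and nonnegative. Write the universal cover as $\R^k\times M'$, where $H$ is pulled back from $M'$ and $M'$ does not split a line. Then $\RR=A+D^2f$ there, where $f$ is a function on $\R^k$, and $A$ is $\N$-parallel and vanishes on pairs of vectors tangent to $\R^k$. In particular $\N\RR=0$ if $k=0$.
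\end{enumerate}
\end{prop}

\begin{proof}
(1) A closed admissible curve based at $0\in T_xM$ has $J=0$, since it can be repeated arbitrarily often in either direction. By Proposition \ref{p:split}, every point of $TM$ is the endpoint of an admissible $\xi$ starting at $0\in T_xM$. So $\Phi(\xi(1)):=J(\xi)$ defines a potential, which is bounded below.

To see that $\Phi$ is smooth, consider the connection on $TM\times\R$ with affine parallel transport $(\xi(0),r)\mapsto(\xi(1),r+J(\xi))$. Its restricted holonomy group $\mathcal G$ at $x$ is a connected Lie group. It preserves the graph of $\Phi$ and acts transitively on $T_xM$. The orbit map $\mathcal G\to T_xM$ through $0$ is thus a surjective submersion, and its composition with $\Phi$ is smooth. So $\Phi$ is smooth on $T_xM$. Transport along smooth families of curves shows that it is smooth on $TM$.

By Lemma \ref{l:quad}, $\Phi(\xi)=\frac12A(\xi,\xi)+\theta(\xi)+\phi$, with $A$ symmetric and parallel, $\theta$ a one-form and $\phi$ a function on $M$. Differentiating along an admissible curve with $\dot c=v$ gives
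\[
\RR(v,\xi)=A(v,\xi)+(\N_v\theta)(\xi)+\theta(v)+d\phi(v)
\]
for all $v$ and $\xi$. Hence $\theta=-d\phi$ and $\RR=A-\N\N\phi$. The remaining claims hold because $\Phi$ is bounded below.

(2) We work on the universal cover. For $\eta\in T_yM$ let $\gamma_\eta(s)=\exp_y((s-1)\eta)$, and set $\Phi(\eta)=I(\gamma_\eta)$. This function is smooth and nonnegative, and vanishes on the zero section. Since $\N$ and $D$ have the same geodesics, $s\dot\gamma_\eta(s)$ is an admissible curve from the zero section to $\eta$. An admissible curve with both ends on the zero section has $J=0$, as the hypothesis applies both to it and to its reversal. It follows that $\Phi$ is a potential.

The fiberwise derivative $\Phi'$ vanishes on the zero section. Differentiating the potential identity with respect to $\xi(0)$ at $\xi(0)=0$ gives
\[
\Phi'(\TT_c0)(P_cw)=\int_0^1\RR(\dot c,w(s))\,ds,
\]
where $w(s)$ is the parallel extension of $w$. Taking $c$ to be a short geodesic, we find that $\Phi''=\RR$ on the zero section. So $\RR$ is symmetric and nonnegative, and by invariance $\Phi''\ge0$ on all of $TM$.

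Fix $x=(0,x')$, and write $u(\zeta,\eta)$ for the restriction of $\Phi$ to $\R^k\times T_{x'}M'$. Loops in $M'$ fix $\zeta$, and act transitively on $\eta$ by Proposition \ref{p:split}. So $u$ is a polynomial of degree at most two in $\eta$, by Lemma \ref{l:quad}, and $\partial_\zeta^2u$ is independent of $\eta$. The coefficients of the terms of degree one and two in $\eta$ are therefore affine in $\zeta$. The term of degree two is nonnegative for all $\zeta$, so it is independent of $\zeta$. Hence $u''=A_x+f''(-\zeta)$, where $f(z)=u(-z,0)$ and $A_x$ is a constant form vanishing on $\R^k\times\R^k$.

If $c$ is any curve from $x$ to $(z,y')$, then $\TT_c^{-1}0$ has $\zeta$-component $-z$. By invariance of $\Phi''$, the value of $\RR-D^2f$ at $(z,y')$ is the parallel transport of $A_x$ along $c$. So $A=\RR-D^2f$ has the stated properties.
\end{proof}

\section{Characterizations by the log-Sobolev inequality}

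\subsection{Sufficient conditions}

We use the martingale method of \cite{Fang,CHL}, together with the substitution underlying the damped gradient of \cite{FM}. The sharp constants come from integrating the cross term by parts.

Let $G>0$ be a constant plus a cylinder function, bounded away from zero, with $\E G=1$. Let $\Q$ be the measure with density $G$. Put $\alpha_\tau=a_\tau^G/G_\tau$ and $k_\tau=\N_\tau^\perp G/G$, and write $\|\cdot\|_\Q^2=\E^\Q\int_0^T|\cdot|^2d\tau$. Then $\alpha$ is bounded, $W-2\int\alpha\,d\tau$ is a $\Q$-Brownian motion, and It\^o's formula gives $\Ent(G)=\|\alpha\|_\Q^2$. Formula \eqref{ibp} becomes
\begin{equation}\label{ibpQ}
\E^\Q\int_0^T\IP{k,\dot h}\,d\tau=\E^\Q\int_0^T\big(\IP{\alpha,\dot h}+\IP{\RR\alpha,h}\big)\,d\tau.
\end{equation}
Taking $G$ proportional to $F^2+\eps$ and letting $\eps\to0$, we see that a bound $\|\alpha\|_\Q^2\le C\|k\|_\Q^2+\beta$ for all such $G$ implies $\Ent(F^2)\le4C\,\EE(F)+\beta\,\E[F^2]$.

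\begin{prop}\label{p:suff}
Suppose $\RR$ is symmetric and nonnegative.
\begin{enumerate}
\item If $(\N_t-\Delta)\RR+\RR^2\ge0$, then \eqref{P} holds at every base point.
\item If $\RR$ is parallel on each time slice and $\N_t\RR+\RR^2\ge-\kappa g$ with $\kappa\ge0$, then $C(x,t,\delta)\le4/(1-\kappa\delta^2)$ whenever $\kappa\delta^2<1$.
\end{enumerate}
\end{prop}

\begin{proof}
Given any bounded adapted $\alpha$, solve $\dot h+\RR_\tau h=\alpha$ with $h_0=0$. Expanding $|\alpha|^2$ and applying \eqref{ito} to $\IP{\RR_\tau h_\tau,h_\tau}$ gives
\begin{equation}\label{riccati}
\begin{split}
\int_0^T|\alpha|^2d\tau={}&\int_0^T|\dot h|^2d\tau+\IP{\RR_Th_T,h_T}+\int_0^T\IP{((\N_t-\Delta)\RR+\RR^2)h,h}\,d\tau\\
&-\int_0^T\IP{(\N_i\RR)h,h}\,dW^i.
\end{split}
\end{equation}
For (1), take $\alpha=a^F$ with $F$ a cylinder function. In the norm of $L^2$ of Wiener measure times $d\tau$, \eqref{riccati} gives $\|\dot h\|\le\|a^F\|$. By \eqref{ibp}, $\|a^F\|^2\le\EE(F)^{1/2}\|\dot h\|$. Thus $\Var(F)=2\|a^F\|^2\le2\,\EE(F)$.

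For (2), we may assume $T=\delta$, and we take $\alpha_\tau=a^G_\tau/G_\tau$. The stochastic integral in \eqref{riccati} vanishes, and $\int|h|^2\le\delta^2\int|\dot h|^2$. So $(1-\kappa\delta^2)\|\dot h\|_\Q^2\le\|\alpha\|_\Q^2$. By \eqref{ibpQ}, $\|\alpha\|_\Q^2\le\|k\|_\Q\|\dot h\|_\Q$. Hence $(1-\kappa\delta^2)\|\alpha\|_\Q^2\le\|k\|_\Q^2$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:LS} and Corollary \ref{c:RF}}

\begin{proof}[Proof of Theorem \ref{t:LS}]
(1) $\Rightarrow$ (2): Here $\RR=A$, and $\N_t\RR$ is bounded. Apply Proposition \ref{p:suff}(2).

(2) $\Rightarrow$ (3): This is immediate.

(3) $\Rightarrow$ (1): Fix $t>0$. Proposition \ref{p:curve} with $\beta=0$, applied at each $(x,t)$, shows that $I(c)\ge0$ for all curves in this time slice. By Proposition \ref{p:rigid}(2), $\RR$ is symmetric, nonnegative and parallel there. These properties extend to $t=0$ by continuity.

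If \eqref{LS} holds at $(x,t)$, then $C(x,t,\delta)\le4$ for all $\delta\le t$. So \eqref{LS} at every base point implies (3). Item (a) is Proposition \ref{p:suff}(2) with $\kappa=0$. Item (b) follows from Propositions \ref{p:curve} and \ref{p:rigid}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:RF}]
Rescaling is an equivalence relation which preserves irreducibility, and Ricci flows satisfy \eqref{LS}. Conversely, suppose $g_t$ satisfies \eqref{LS} at every base point. Theorem \ref{t:LS} gives $\partial_tg=-2\Rc+2\lambda(t)g$, and the rescaling with $c=\exp(-2\int\lambda\,dt)$ is a Ricci flow.
\end{proof}

\subsection{Proof of Theorem \ref{t:static}}

\begin{proof}
Now $\RR=\Rc^\N$ and $\N_t\RR=0$. Item (3) and the sufficiency in item (1) follow from Proposition \ref{p:suff}. If \eqref{LS} holds at every point, Propositions \ref{p:curve} and \ref{p:rigid}(2) show that $\Rc^\N$ is symmetric and nonnegative, and equals $A+D^2f$ on the universal cover. Both $\Rc^\N$ and $A$ vanish on pairs of vectors tangent to $\R^k$. So $D^2f=0$, which proves (1).

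The necessity in item (2) follows from Propositions \ref{p:curve} and \ref{p:rigid}(1). Indeed $A=\lambda g$ with $\lambda\ge0$ by irreducibility, and $d\phi=0$ if $\lambda=0$.

For the sufficiency, the case $\Rc^\N=0$ is contained in (1). So suppose $\RR=\lambda g-S$, where $S=\N\N\phi$ and $\lambda>0$. With $G$, $\alpha$ and $k$ as above, solve $\dot h+\lambda h=\alpha$ with $h_0=0$. Then
\[
\|\dot h\|_\Q^2=\|\alpha\|_\Q^2-\lambda\,\E^\Q|h_T|^2-\lambda^2\|h\|_\Q^2,
\]
while \eqref{ibpQ} gives
\[
2\|\alpha\|_\Q^2\le\|k\|_\Q^2+\|\dot h\|_\Q^2+2\,\E^\Q\int_0^T\IP{S\alpha,h}\,d\tau.
\]
Let $p_\tau=(\N\phi)_\tau$ and $r_\tau=(\Delta\N\phi)_\tau$. Under $\Q$, the drift of $\IP{p,h}$ is $2\IP{S\alpha,h}+\IP{r-\lambda p,h}+\IP{p,\alpha}$, and the drift of $\phi(X_\tau)$ is $2\IP{p,\alpha}+\Delta\phi$. Therefore
\[
2\,\E^\Q\int_0^T\IP{S\alpha,h}\,d\tau=\E^\Q\Big[\IP{p_T,h_T}+\int_0^T\IP{\lambda p-r,h}\,d\tau-\frac12\Big(\phi(X_T)-\phi(x)-\int_0^T\Delta\phi\,d\tau\Big)\Big].
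\]
Combining the last three displays and completing the squares in $h_T$ and $h$, we obtain $\|\alpha\|_\Q^2\le\|k\|_\Q^2+\beta$ with
\[
\beta=\frac{\sup|\N\phi|^2}{4\lambda}+\frac{T\sup|\lambda\N\phi-\Delta\N\phi|^2}{4\lambda^2}+\sup|\phi|+\frac T2\sup|\Delta\phi|.
\]
This is finite because $M$ is closed.
\end{proof}

\section{Appendix: The gradient of a stochastic integral}\label{s:app}

\begin{proof}[Proof of Proposition \ref{p:grad}]
We may take $T=\delta$. Using a partition of unity and local coordinates, $Z$ is a finite sum of fields $f\N\varphi$, where $\varphi\in C_0^\infty(M)$, the gradient is taken with respect to $g_{T-\tau}$, and $f(\tau,\cdot)$ is smooth with compact support. By linearity we may assume $Z=f\N\varphi$.

Put $p_\tau=(\N\varphi)_\tau$ and
\[
\mu_\tau=\int_0^\tau\IP{p,dW}=\varphi(X_\tau)-\varphi(x)-\int_0^\tau(\Delta\varphi)_s\,ds.
\]
The last expression shows that $\mu_\tau$ is a bounded element of $\DD$, with $\N_\sigma^\perp\mu_\tau=0$ for $\sigma>\tau$. For $\sigma\le\tau$, formulas \eqref{bochner} and \eqref{ito} give
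\[
\N_\sigma^\perp\mu_\tau=p_\tau-\int_\sigma^\tau(\N\Delta\varphi)_s\,ds=p_\sigma+L_\tau-L_\sigma,\qquad dL_\tau=(\N_i\N\varphi)_\tau\,dW^i_\tau+\RR_\tau p_\tau\,d\tau.
\]
For a partition $\pi=\{\tau_j\}$ of $[0,\delta]$, let $N_\pi=\sum_jf_{\tau_j}(\mu_{\tau_{j+1}}-\mu_{\tau_j})\in\DD$. For $\sigma\in(\tau_l,\tau_{l+1})$ the product rule gives
\[
\N_\sigma^\perp N_\pi=f_{\tau_l}(p_\sigma+L_{\tau_{l+1}}-L_\sigma)+\sum_{j>l}\Big(f_{\tau_j}(L_{\tau_{j+1}}-L_{\tau_j})+(\N f)_{\tau_j}(\mu_{\tau_{j+1}}-\mu_{\tau_j})\Big).
\]
All integrands are bounded and continuous. So as the mesh tends to zero, It\^o's isometry shows that $N_\pi\to N$ in $L^2$, and that
\[
\N_\sigma^\perp N_\pi\longrightarrow f_\sigma p_\sigma+\int_\sigma^\delta f_\tau\,dL_\tau+\int_\sigma^\delta(\N f)_\tau\,d\mu_\tau
\]
in $L^2$, uniformly in $\sigma$. Hence $N\in\DD$, and this limit is its gradient.

The terms without $dW$ add up to $z_\sigma+m_\sigma$. Since $D^2\varphi$ is symmetric and $H$ is skew, we have $\IP{\N_w\N\varphi,v}=\IP{\N_v^-\N\varphi,w}$. The coefficient of $dW$ is therefore given by
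\[
f\IP{\N_w\N\varphi,v}+\IP{\N f,v}\IP{\N\varphi,w}=\IP{\N_v^-Z,w},
\]
which is the definition of $K$.
\end{proof}

\end{document}
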